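\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Lead}{\operatorname{Lead}}
\newcommand{\one}{\mathbf 1}

\title{Corner vertex algebras as invariants of a super Weyl groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For all irrational values of the parameter we prove that the corner vertex algebra $Y_{L,M,N}$ with $LMN=0$ is the joint kernel of its screening operators, as conjectured in the works of Bershtein--Feigin--Merzon and Proch\'azka--Rap\v c\'ak. For $LMN\ne0$ the standard screening operators have a strictly larger kernel, and we find the missing condition. In all cases the free field algebra $Y_{L,M,N}$ consists of the invariants of a groupoid of odd reflections, and its character counts plane partitions with a pit.
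\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $W$-algebra is difficult to present by generators and relations, but it has a simple description by conditions of rank one. In type $A$ this description, due to Fateev and Lukyanov \cite{FL} and to Feigin and Frenkel (see \cite[Chapter 15]{FB}), reads:

{\it At generic level the principal $W$-algebra of $\mathfrak{gl}_n$ is the joint kernel of $n-1$ screening operators on the Heisenberg vertex algebra of rank $n$, one for each simple root. Its character counts the plane partitions with at most $n$ layers.}

We determine what becomes of this theorem for the corner vertex algebras $Y_{L,M,N}$ of Gaiotto and Rap\v c\'ak \cite{GR}, whose free field form involves bosons of three colours.

Fix non-zero complex numbers $h_1,h_2,h_3$ with
$$h_1+h_2+h_3=0,\qquad h_1/h_2\notin\mathbb Q,$$
and put $\sigma=h_1h_2h_3$. Let $\kappa=\kappa_1\dots\kappa_n$ be a word in which the {\it colours} $1,2,3$ occur $L,M,N$ times. Set
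$$
k_i=-\frac{h_{\kappa_i}}{\sigma},\qquad \nu=Lh_1+Mh_2+Nh_3,\qquad
\rho_i=\frac12\Big(\sum_{j<i}h_{\kappa_j}-\sum_{j>i}h_{\kappa_j}\Big).
$$
Let $F_\kappa$ be the Heisenberg vertex algebra with generators $x_1,\dots,x_n$ and relations $[x_{i,l},x_{j,m}]=l\,k_i^{-1}\delta_{ij}\delta_{l+m,0}$. We write its elements as differential polynomials in the $x_i$. The {\it corner algebra} $Y_\kappa\subset F_\kappa$ is generated by
\begin{equation}\label{BTW}
\begin{split}
B&=\sum_i k_ix_i,\qquad T=\sum_i k_i\Big(\frac{x_i^2}{2}-\rho_i\partial x_i\Big),\\
W&=\sum_i k_i\Big(\frac{x_i^3}{6}-\frac{\rho_i}{2}x_i\partial x_i+\Big(\frac{\rho_i^2}{4}+\frac{h_{\kappa_i}^2}{48}\Big)\partial^2x_i\Big)
+\frac\sigma4\sum_{i<j}k_ik_j(x_i\partial x_j-x_j\partial x_i).
\end{split}
\end{equation}
It is also the space generated from the vacuum by the affine Yangian of $\mathfrak{gl}_1$ (Lemma \ref{ideal}), that is, the free field image of $W_{1+\infty}$ studied in \cite{PR2,RSYZ}.

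For $1\le i<n$ choose a colour $a\ne\kappa_i,\kappa_{i+1}$ and define the {\it screening operator}
$$
S_i=\operatorname{Res}_z :\!\exp\Big(h_a^{-1}\int (x_i(z)-x_{i+1}(z))\,dz\Big)\!:.
$$
It maps $F_\kappa$ to a Fock module, and its kernel does not depend on the choice of $a$. Put
$$K_\kappa=\bigcap_{i=1}^{n-1}\ker S_i .$$

The problem is whether $K_\kappa=Y_\kappa$, and whether their character counts the plane partitions with a {\it pit} at $(L,M,N)$. These are the plane partitions which do not contain this box, coordinates being counted from zero. The conjecture grew out of the work of Bershtein, Feigin and Merzon \cite{BFM}, Litvinov and Spodyneiko \cite{LS}, and Proch\'azka and Rap\v c\'ak \cite{PR1,PR2}. The answer depends on the number of colours.

\medskip
{\bf Theorem.} {\it
\begin{enumerate}
\item Up to a unique isomorphism preserving $B,T,W$, the algebra $Y_\kappa=Y_{L,M,N}$ is independent of the order of the letters. Its character is the generating function of plane partitions with a pit at $(L,M,N)$.
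\item If $LMN=0$, then $K_\kappa=Y_\kappa$ for every order of the letters.
\item If $LMN\ne0$ and $\kappa=1^L2^M3^N$, then $K_\kappa$ contains a field of conformal weight $LMN+M+1$ which is not in $Y_\kappa$. In this case
$$Y_\kappa=\{v\in K_\kappa:\ S_{L+M}(\Theta\otimes1)v=0\},$$
where $\Theta:Y_{1^L2^M}\to Y_{2^M1^L}$ is the isomorphism of part {\rm(1)}, and the screening operator is that of the word $2^M1^L3^N$.
\end{enumerate}}
\medskip

We also find all ideals of $Y_{L,M,N}$. For $LMN=0$ and generic parameter we deduce that $K_\kappa$ is the coset algebra of \cite{GR}, which is the form of the conjecture proposed in \cite{PR2}.

Beyond one colour, the best earlier results known to us concern the family $(L,1,0)$, related to $\mathfrak{gl}_{L|1}$. They are due to Creutzig, Genra and Nakatsuka \cite{CGN} and to Adamovi\'c, Feigin and Nakatsuka \cite{AFN}. For $LMN=0$, Creutzig and Linshaw \cite{CL} identified the cosets with simple quotients of $W_\infty$. Modules with plane partition bases were constructed in \cite{FJMM} for the quantum toroidal algebra and in \cite{P} for the Yangian. The inclusion $Y_\kappa\subset K_\kappa$ is also known \cite{LS,PR2,RSYZ}. These last results bound $K_\kappa$ only from below, and the difficulty is to bound it from above. Three-colour examples of low rank were examined in \cite{PR2}, and we claim no novelty for the smallest instances of the extra field.

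The method comes from the description by Sergeev and Veselov \cite{SV} of the Grothendieck rings of basic classical Lie superalgebras. They impose one condition of rank one for every root, including the isotropic ones, and interpret these conditions as invariance under a groupoid. They then show that the leading term of an invariant obeys the restrictions satisfied by highest weights. We follow this plan, with plane partitions in the role of highest weights. Their evaluation homomorphism, which cancels two variables of opposite parity, becomes a homomorphism which cancels three bosons of different colours. In the language of \cite{SV} the outcome is uniform:

{\it For all $L,M,N$ the corner algebra $Y_{L,M,N}$ is the algebra of invariants of the groupoid of odd reflections.}

The precise meaning of this statement is given in section 7.

\section{Free fields and the affine Yangian}

Modes are numbered so that $A_m$ lowers the conformal weight by $m$. The vector $T$ is conformal for the standard grading of $F_\kappa$. Since $\sum k_i\rho_i=0$, the field $B$ is primary. Its level is $k=\sum k_i=-\nu/\sigma$.

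If $\kappa=\kappa'\kappa''$, then $F_\kappa=F_{\kappa'}\otimes F_{\kappa''}$, and (\ref{BTW}) gives
\begin{equation}\label{cop}
\begin{split}
B&=B'+B'',\qquad T=T'+T''+\tfrac12\nu''\partial B'-\tfrac12\nu'\partial B'',\\
W&=W'+W''+\tfrac14(\nu''\partial T'-\nu'\partial T'')+\tfrac1{16}(\nu''^2\partial^2B'+\nu'^2\partial^2B'')\\
&\qquad+\tfrac\sigma4(B'\partial B''-B''\partial B').
\end{split}
\end{equation}
In particular $Y_\kappa\subset Y_{\kappa'}\otimes Y_{\kappa''}$.

Consider on $F_\kappa$ the operator
$$H=W_0+\frac\nu2T_0+\frac\sigma2\sum_{m>0}mB_{-m}B_m.$$
With $a_i=\sum_{j<i}h_{\kappa_j}$ it takes the form
\begin{equation}\label{H}
H=\sum_iH_i+\sigma\sum_{i<j}k_ik_j\sum_{m>0}m\,x_{j,-m}x_{i,m},
\end{equation}
where $H_i$ is the Calogero--Sutherland operator
\begin{multline*}
H_i=\frac{k_i}2\sum_{l,m>0}(x_{i,-l}x_{i,-m}x_{i,l+m}+x_{i,-l-m}x_{i,l}x_{i,m})\\
+\sum_{m>0}\Big(\frac{\sigma k_i^2}2(m-1)+a_ik_i\Big)x_{i,-m}x_{i,m}.
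\end{multline*}
From $B_1W=T$ and $B_2W=0$ we get
\begin{equation}\label{HB}
[H,B_m]=-mT_m+\tfrac\nu2m(|m|-1)B_m .
\end{equation}
Put $D=\operatorname{ad}H$ and, for $j\geq0$,
$$
e_j=D^jB_{-1},\quad f_j=-(-D)^jB_1,\quad \psi_j=[e_j,f_0],\quad \psi(u)=1+\sigma\sum_{j\ge0}\psi_ju^{-j-1}.
$$
Then $e_1=T_{-1}$ and $f_1=-T_1$. Hence each $B_m$, $m\ne0$, is a multiple of an iterated commutator of $e_0,e_1$ or of $f_0,f_1$.

These operators define a representation of the affine Yangian of $\mathfrak{gl}_1$, namely a tensor product of Fock representations. See \cite{Ts,P} for the presentation and the Fock representations, \cite{ScV,MO} for the coproduct (\ref{H}), and \cite{RSYZ} for several colours. Write
$$P(u)=\prod_{a=1}^3(u-h_a),\qquad Q(u)=\prod_{a=1}^3(u+h_a),\qquad \varphi=Q/P.$$
We use only the following parts of this result.

\smallskip
(Y1) The $\psi_j$ commute, $[e_j,f_l]=\psi_{j+l}$, and $H$ is a linear combination of $\psi_3,\psi_2,1$.

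(Y2) $\psi(u)\cdot\big(P(u-D)e_j\big)=\big(Q(u-D)e_j\big)\cdot\psi(u)$.

(Y3) For $n=1$ and $\{\kappa_1,a,b\}=\{1,2,3\}$, the Jack polynomials form an eigenbasis of $\psi(u)$. The eigenvalue for a Young diagram $\lambda\subset\mathbb Z_{\ge0}^2$ is
$$\frac{u-h_{\kappa_1}}u\prod_{(i,j)\in\lambda}\varphi(u-ih_a-jh_b).$$

These facts pass from generic parameters to ours. Indeed, the matrix entries of our operators in the monomial basis are Laurent polynomials in the $h_a$, and Jack polynomials have poles only at rational values of $h_1/h_2$.

By a {\it submodule} we mean a graded subspace of $F_\kappa$ stable under $H$ and all $B_m$. Every vertex subalgebra containing $Y_\kappa$ is a submodule.

Call the elements of $\mathbb Z_{\ge0}^3$ {\it boxes}. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis and $\one=(1,1,1)$. The {\it content} of a box is $c(b)=\sum b_ah_a$. Two boxes have equal contents exactly when they lie on one {\it diagonal} $b+\mathbb Z\one$. For a finite set $\pi$ of boxes, let $\chi_\pi(s)$ be the number of its boxes of content $s$. We call $\pi$ {\it compressed} if on each diagonal it occupies an initial segment of the boxes. Plane partitions are compressed, and a compressed set is determined by $\chi_\pi$.

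Put
$$p_i=\varepsilon_{\kappa_1}+\dots+\varepsilon_{\kappa_i},\qquad O_i=p_i+\mathbb Z_{\ge0}^3,\qquad \Lambda_i=O_{i-1}\setminus O_i .$$
The {\it layer} $\Lambda_i$ is a quadrant with corner $p_{i-1}$, perpendicular to $\varepsilon_{\kappa_i}$. The layers fill the region $R=O_0\setminus O_n$, which depends only on $L,M,N$. A {\it configuration} is a finite set $\pi\subset R$ meeting each layer in a Young diagram. The set $\mathcal P$ of plane partitions contained in $R$ consists of configurations, and it is the set of plane partitions with a pit at $(L,M,N)$.

Tensor products of Jack polynomials form a basis $v_\pi$ of $F_\kappa$ indexed by configurations. The conformal weight of $v_\pi$ is $|\pi|$. Fix for each colour a total order on Young diagrams which refines the order by size. Order configurations lexicographically, beginning with $\Lambda_1$. For a graded subspace $U$, let $\Lead U$ be the set of leading configurations of its non-zero vectors. The character of $U$ is the generating function of $\Lead U$, and
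\begin{equation}\label{lead}
\Lead(U'\otimes U'')=\Lead U'\times\Lead U''.
\end{equation}

\begin{proposition}\label{tri}
The series $\psi(u)$ is triangular in the basis $v_\pi$, with diagonal entries $\psi_{\chi_\pi}(u)$, where
$$\psi_\chi(u)=\frac{u-\nu}u\prod_s\varphi(u-s)^{\chi(s)}.$$
\end{proposition}

\begin{proof}
Separate the first tensor factor and write (\ref{H}) as
$$H=H'+H''+\sigma\sum_{m>0} mB'_mB''_{-m}.$$
Here $H''$ is the operator of the shorter word plus $h_{\kappa_1}$ times the grading, which shifts the argument of its series $\psi''(u)$ by $-h_{\kappa_1}$.

Decompose each operator according to the change it makes in the conformal weight of the first factor. By induction on $j$, the two highest components of $e_j$ have degrees $1$ and $0$, and they equal
$$e'_j,\qquad e''_j+\sigma\sum_{l+m=j-1}\psi'_le''_m.$$
Commuting with $f_0=f_0'+f_0''$, we see that $\psi(u)-\psi'(u)\psi''(u)$ lowers the weight of the first factor. The claim follows from (Y3) by induction on $n$.
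\end{proof}

The function $\psi_\chi$ determines $\chi$, because the group ring $\mathbb Z[\mathbb C]$ containing its divisor is a domain. For a submodule $U$, let $U_\chi$ be the generalized eigenspace with eigenvalue $\psi_\chi$. We call $\chi$ an {\it $\ell$-weight} of $U$ if $U_\chi\ne0$. Proposition \ref{tri} gives
\begin{equation}\label{dim}
\dim U_\chi=\#\{\pi\in\Lead U:\ \chi_\pi=\chi\}.
\end{equation}

The next two lemmas are of a kind familiar from the theory of $q$-characters; compare \cite{FM,Yo,FJMM}. Let $\delta_s$ denote the indicator function of $s$.

\begin{lemma}\label{pole}
If $\chi$ is an $\ell$-weight of $U$ and $\psi_\chi$ has a pole at $s$, then $\chi+\delta_s$ or $\chi-\delta_s$ is an $\ell$-weight of $U$.
\end{lemma}

\begin{proof}
On $\operatorname{Hom}(U_\chi,U_{\chi'})$ the operator $D$ has a single eigenvalue $s'$, and it commutes with left and right multiplication by $\psi(u)$. If $e_0$ has a non-zero component in this space, then (Y2) gives $\psi_{\chi'}(u)=\varphi(u-s')\psi_\chi(u)$, so that $\chi'=\chi+\delta_{s'}$. Now
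$$\psi(u)=1+\sigma[(u-D)^{-1}e_0,f_0].$$
Its trace on $U_\chi$ can therefore have a pole at $s$ only if $e_0$ has a non-zero component $U_\chi\to U_{\chi+\delta_s}$ or $U_{\chi-\delta_s}\to U_\chi$.
\end{proof}

\begin{lemma}\label{add}
Suppose that a box $b$ with $c(b)\ne\nu$ can be added to, or removed from, a plane partition $\pi$. Then $\psi_{\chi_\pi}$ has a pole at $c(b)$.
\end{lemma}

\begin{proof}
Since $\varphi(0)=-1$, it suffices to treat an addable box. For $s=c(b)$ the order of the pole is
\begin{multline*}
\delta_{s,0}+\sum_a\big(\chi_\pi(s-h_a)-\chi_\pi(s+h_a)\big)\\
=\delta_{s,0}+\sum_a\big(\min(b-\varepsilon_a)+1-\min(b+\varepsilon_a)\big),
\end{multline*}
where $\min$ denotes the least coordinate. The last sum is $0$ if all coordinates of $b$ are equal, which means $s=0$, and it is $1$ otherwise.
\end{proof}

\section{Rank one and odd reflections}

Let $n=2$, so that $k\ne0$. The field $x=x_1-x_2$ commutes with $B$. Hence $F_\kappa=\langle B\rangle\otimes\langle x\rangle$, and $S_1$ acts on the second factor. Put
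$$t=\frac{k_1k_2}2\Big(\frac{x^2}k-\sigma\partial x\Big),\qquad y=-\frac x\nu,\qquad w=2y^3-3y\partial y+\frac12\partial^2y.$$
Substituting $x_1=(B+k_2x)/k$ and $x_2=(B-k_1x)/k$ in (\ref{BTW}), we obtain
\begin{equation}\label{two}
T=\frac{B^2}{2k}+t,\qquad W=\frac{B^3}{6k^2}+\frac{Bt}k+\frac{\nu^2}{48}\partial^2B+\frac{h_{\kappa_1}-h_{\kappa_2}}{12}\,w .
\end{equation}
The screening current is primary of weight one for $t$. Write $(q)_m=\prod_{j=1}^m(1-q^j)$.

Suppose that $\kappa_1=\kappa_2$, and let $a,b$ be the other colours. The central charge of $t$ is $13+6h_a/h_b+6h_b/h_a$. As the ratio is irrational, $\langle x\rangle$ has two Virasoro composition factors, of lowest weights $0$ and $1$ \cite{FeFu}. The operator $S_1$ kills the vacuum but not $x$. Its kernel is thus the Virasoro vertex algebra generated by $t$, for either choice of $a$, and
\begin{equation}\label{ch1}
\operatorname{ch}K_\kappa=(1-q)/(q)_\infty^2 .
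\end{equation}

Suppose that $\kappa_1\ne\kappa_2$. Then $y$ has level one, $t=(y^2-\partial y)/2$, and $S_1$ is a mode of the free fermion $e^{\int y}$. Its kernel $\mathcal M\subset\langle y\rangle$ is the simple $W_3$-algebra of central charge $-2$. We recall three of its properties \cite{Wa,Ad}:
\begin{itemize}
\item it is generated by $t$ and the primary field $w$;
\item it has an automorphism $\theta$ with $\theta t=t$ and $\theta w=-w$;
\item an irreducible positive energy module is determined by the eigenvalues of $t_0,w_0$ on its lowest component.
\end{itemize}

On the Fock module $\Pi_p$ with $y_0=p$, these eigenvalues are $p(p+1)/2$ and $p(p+1)(2p+1)$. For $p\notin\mathbb Q$ the Kac determinant shows that $\Pi_p$ is already irreducible over the Virasoro algebra. Consequently
\begin{equation}\label{twist}
\Pi_p\cong\theta^*\Pi_{-1-p},\qquad p\notin\mathbb Q.
\end{equation}
The fermionic mode $S_1$ makes $\Pi_0\to\Pi_1\to\Pi_2\to\cdots$ a resolution of $\mathcal M$, so
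\begin{equation}\label{ch2}
\operatorname{ch}K_\kappa=\frac1{(q)^2_\infty}\sum_{p\ge0}(-1)^pq^{p(p+1)/2}=\sum_{m\ge0}\frac{q^m}{(q)_m^2}.
\end{equation}
The second equality is the classical enumeration of $V$-partitions \cite[\S2.5]{St}.

Formulas (\ref{cop}) and (\ref{two}) show that $Y_\kappa\subset K_\kappa$ for every word. Since $K_\kappa$ is a vertex subalgebra, it is a submodule.

\begin{lemma}\label{base}
For $n=2$ we have $\Lead K_\kappa=\mathcal P$.
\end{lemma}

\begin{proof}
Rename the colours so that $\kappa=11$ or $\kappa=12$. The generating function of $\mathcal P$ is (\ref{ch1}) in the first case, by MacMahon's formula. In the second case $\mathcal P$ consists of the pairs of partitions with $\lambda_1\ge\mu_1$, and it is (\ref{ch2}).

We first show by induction on $|\pi|$ that $\chi_\pi$ is an $\ell$-weight of $K_\kappa$ for every $\pi\in\mathcal P$. Let $b\in R$ be addable to $\pi$ and put $s=c(b)$. Then $s\ne\nu$. By Lemmas \ref{pole} and \ref{add} it is enough to check that no configuration has the function $\chi_\pi-\delta_s$. This is clear if $\chi_\pi(s)=0$. Otherwise $\kappa=11$, $b=(1,i+1,j+1)$, $\chi_\pi(s)=1$ and $(0,i+1,j)\in\pi$. Such a configuration would contain $(0,i+1,j)$ or $(1,i+2,j+1)$. It would then contain $(0,i,j)$ or $b$, which is impossible since both have content $s$.

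Comparing characters, we see that these are all the $\ell$-weights and that each occurs once. It remains to prove that a configuration $\pi$ with $\chi_\pi=\chi_{\pi^\circ}$, $\pi^\circ\in\mathcal P$, is compressed. For $\kappa=12$ every diagonal meets $R$ at most once, and there is nothing to prove.

For $\kappa=11$, suppose that $(0,i,j)\notin\pi$ and $(1,i+1,j+1)\in\pi$. Take $j$ minimal, and then $i$ maximal. We have $(1,i+1,j)\in\pi$, and if $j>0$ then $(0,i,j-1)\in\pi$ by minimality. So $\pi^\circ$ contains $(1,i+1,j)$, and hence $(0,i+1,j)$. The latter box is not in $\pi$, and therefore $(1,i+2,j+1)\in\pi$. This contradicts the maximality of $i$.
\end{proof}

Now let $n$ be arbitrary and $\kappa_i\ne\kappa_{i+1}$. Let $s_i\kappa$ be the word with these two letters interchanged. The kernel of $S_i$ is the tensor product of $\mathcal M$ with the Heisenberg algebra generated by $k_ix_i+k_{i+1}x_{i+1}$ and the remaining $x_j$. The same holds for $s_i\kappa$, with the same levels. The {\it odd reflection} $\theta_i$ is the isomorphism between the two kernels which acts as $\theta$ on $\mathcal M$ and matches these Heisenberg generators. Reflections of screening systems in fermionic roots were considered in \cite{BFM,LS}.

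\begin{proposition}\label{refl}
The map $\theta_i$ preserves $B,T,W$, and hence carries $Y_\kappa$ onto $Y_{s_i\kappa}$. If $\kappa$ has only two colours, it also carries $K_\kappa$ onto $K_{s_i\kappa}$.
\end{proposition}

\begin{proof}
The first claim follows from (\ref{two}) and (\ref{cop}).

For the second, let the colours be $1,2$, and take $a=3$ in all screening operators. We must show that $\theta_i$ preserves the condition $S_jv=0$. This is evident if $|j-i|>1$. Let $j=i\pm1$, let $\Pi$ be the target of $S_j$, and let $\xi\in\Pi$ be its lowest vector. By skew-symmetry,
$$S_jv=\operatorname{Res}_z\,e^{zT_{-1}}\,Y_\Pi(v,-z)\,\xi .$$
Thus the restriction of $S_j$ to $\ker S_i$ is determined by $\xi$ and the action of $\ker S_i$ on $\Pi$.

The zero modes of the above Heisenberg generators act on $\Pi$ by the same scalars for both words. The factor $\mathcal M$ acts through $\Pi_p$, where $p=h_1/h_3$ for one word and $p=h_2/h_3$ for the other. These two numbers are irrational and have sum $-1$. By (\ref{twist}) the two modules are isomorphic along $\theta_i$, with corresponding lowest vectors.
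\end{proof}

\noindent{\bf Remark.} If three consecutive letters have different colours, the same calculation gives $p=1$ for both words, and (\ref{twist}) does not apply. This is where the two cases of the Theorem separate.

\section{Geometry of the leading configurations}

Adjacent screening operators relate only adjacent layers, while a box may rest on a box of a much earlier layer. We recover the remaining conditions by comparing two orders of the letters. A {\it block word} is a word in which equal letters stand together.

\begin{proposition}\label{key}
Let $\mathfrak S$ be a set of block words closed under deleting the first or the last letter. Suppose that submodules $U_\kappa\subset K_\kappa$, $\kappa\in\mathfrak S$, satisfy the following conditions for $n\ge3$:

{\rm a)} $U_\kappa$ lies in both $U_{\kappa_1\dots\kappa_{n-1}}\otimes F_{\kappa_n}$ and $F_{\kappa_1}\otimes U_{\kappa_2\dots\kappa_n}$;

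{\rm b)} if $\kappa$ has at least two colours, then it has a rearrangement $\kappa'\in\mathfrak S$ with $\kappa_1'\ne\kappa_1$ such that $U_{\kappa'}$ and $U_\kappa$ have the same $\ell$-weights.

Then $\Lead U_\kappa\subset\mathcal P$ for all $\kappa\in\mathfrak S$.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial, and the case $n=2$ follows from Lemma \ref{base}. Let $n\ge3$ and $\pi\in\Lead U_\kappa$. By a), (\ref{lead}) and induction, $\pi\setminus\Lambda_n$ is a plane partition, and $\pi\setminus\Lambda_1$ is a plane partition in the octant $O_1$.

Say that $\pi$ has a {\it defect of direction $a$} at $b$ if $b\in\pi$, $b_a>0$ and $b-\varepsilon_a\notin\pi$. The two properties just stated force $b\in\Lambda_n$ and $b-\varepsilon_a\notin O_1$. Hence
\begin{equation}\label{defect}
a=\kappa_1,\qquad b_a=1 .
\end{equation}
If $\kappa_2=\kappa_1$, then $b\in O_2$ gives $b_a\ge2$. So there is no defect, and $\pi\in\mathcal P$. This covers all words of one colour.

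If $\kappa_2\ne\kappa_1$, then $\kappa_n\ne\kappa_1$, because $\kappa$ is a block word. We claim that $\pi$ is compressed. Let $b\in\pi$ have positive coordinates. If $b\notin\Lambda_n$, then $b-\one\in\pi$. If $b\in\Lambda_n$, then by (\ref{defect}) the box $b-\varepsilon_{\kappa_n}$ lies in the plane partition $\pi\setminus\Lambda_n$, and again $b-\one\in\pi$.

Thus for every word of length $n$ in $\mathfrak S$ the leading configurations are compressed. Take $\kappa'$ as in b). By (\ref{dim}) there is $\pi'\in\Lead U_{\kappa'}$ with $\chi_{\pi'}=\chi_\pi$. Both sets are compressed, so $\pi'=\pi$. By (\ref{defect}) a defect of $\pi$ would have both direction $\kappa_1$ and direction $\kappa'_1$. Therefore there is none.
\end{proof}

Put $r=\min(L,M,N)$. The {\it depth} of $\pi\in\mathcal P$ is $\chi_\pi(\nu)$, the number of its boxes on the diagonal of the pit. It takes the values $0,\dots,r$.

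\begin{lemma}\label{depth}
Let $U$ be a submodule with $\Lead U\subset\mathcal P$. If $\Lead U$ contains one element of $\mathcal P$ of depth $d$, then it contains all of them.
\end{lemma}

\begin{proof}
A diagonal cannot carry both an addable and a removable box of a plane partition. By Lemmas \ref{pole} and \ref{add}, the set $\Lead U$ is therefore closed under adding and removing boxes of content different from $\nu$. Such removals take any plane partition of depth $d$ to the smallest one of that depth.
\end{proof}

\section{Proof of the Theorem}

The independence of $Y_\kappa$ of the order of the letters is contained in Proposition \ref{refl}. The isomorphisms are unique because $B,T,W$ are generators.

\medskip
{\it At most two colours.} Apply Proposition \ref{key} to all block words with at most two colours, taking $U_\kappa=K_\kappa$. Condition a) is clear, and b) follows from Proposition \ref{refl}. Thus
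$$\Lead Y_\kappa\subset\Lead K_\kappa\subset\mathcal P.$$
Here $r=0$ and $Y_\kappa$ contains the vacuum, so Lemma \ref{depth} makes both inclusions equalities. Proposition \ref{refl} extends the equality $K_\kappa=Y_\kappa$ to every order. This proves part (2), and part (1) for $LMN=0$.

\medskip
{\it Three colours: the upper bound.} Let $\kappa=1^L2^M3^N$ and $\kappa'=2^M1^L3^N$, with $LMN\ne0$. By part (2) we have $K_\kappa\subset Y_{1^L2^M}\otimes F_{3^N}$, so we may define
$$U_\kappa=\{v\in K_\kappa:\ (\Theta\otimes1)v\in K_{\kappa'}\},\qquad U_{\kappa'}=(\Theta\otimes1)U_\kappa .$$
All screening conditions on $(\Theta\otimes1)v$ hold automatically, except that for $S_{L+M}$. Hence $U_\kappa$ is the right hand side in part (3). It is a vertex subalgebra containing $Y_\kappa$. The definition is symmetric in the colours $1$ and $2$.

Add these words and submodules to the previous family. Condition b) holds by construction. Condition a) is immediate for the last letter. It is also immediate for the first letter of $\kappa$ if $L=1$.

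Let $L\ge2$ and $v\in U_\kappa$. Let $v'$ be obtained from $v$ by applying the isomorphism $Y_{1^{L-1}2^M}\to Y_{2^M1^{L-1}}$ in positions $2,\dots,L+M$. To verify a) we need $S_{L+M}v'=0$. By uniqueness of the isomorphisms, $v'$ is also obtained from $(\Theta\otimes1)v$ by applying $Y_{2^M1}\to Y_{12^M}$ in positions $1,\dots,M+1$. This map commutes with $S_{L+M}$, since $L+M>M+1$. So a) holds for $\kappa$, and by symmetry for $\kappa'$.

Proposition \ref{key} now gives
\begin{equation}\label{upper}
\Lead Y_\kappa\subset\Lead U_\kappa\subset\mathcal P .
\end{equation}

\begin{lemma}\label{ideal}
For every word, the submodules contained in $Y_\kappa$ are exactly its ideals. In particular the vacuum generates $Y_\kappa$ as a module.
\end{lemma}

\begin{proof}
An ideal is clearly a submodule. Conversely, a submodule is stable under all $T_m$ by (\ref{HB}), and under $W_0$ by the definition of $H$. The upper bound shows that in conformal weights at most two $Y_\kappa$ is spanned by $1,B,\partial B,B^2,T$. The modes of these fields preserve every submodule. The difference $[T_m,W_0]-2mW_m$ is a combination of modes of $T_1W,T_2W,T_3W$, which have weights at most two. Hence all $W_m$ preserve the submodule.
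\end{proof}

{\it Three colours: the lower bound.} The following map is the counterpart of the evaluation homomorphism in \cite[\S7]{SV}.

\begin{proposition}\label{tau}
If $LMN\ne0$, there is a surjective homomorphism
$$\tau:Y_{L,M,N}\longrightarrow Y_{L-1,M-1,N-1}$$
preserving $B,T,W$, and its kernel is non-zero. Here $Y_{0,0,0}=\mathbb C$.
\end{proposition}

\begin{proof}
For the word $123$ we have $\nu=0$, so all $\psi_j$ kill the vacuum. The weight one part of $Y_{123}$ is spanned by $B=e_0|0\rangle$, and $f_jB=-\psi_j|0\rangle=0$. The part of positive weight is therefore a submodule, and hence an ideal. This gives a homomorphism $Y_{123}\to\mathbb C$. Apply it to the first factor in $Y_{123\kappa''}\subset Y_{123}\otimes Y_{\kappa''}$. By (\ref{cop}) with $\nu'=0$, the resulting map $\tau$ sends $B,T,W$ to $B'',T'',W''$.

To see that $\tau$ is not injective, filter $F_\kappa$ by polynomial degree. The top component of a normally ordered product is the product of the top components. The operator $W_{-1}$ raises the degree by at most one. On polynomials without derivatives its raising part is $\frac12\sum x_i^2\,\partial/\partial x_i$. Hence $W_{-1}^{j-1}B$ has as top component a non-zero multiple of $\sum k_ix_i^j$.

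For $j=1,\dots,n$ these sums have non-zero Jacobian, so they and all their derivatives are algebraically independent. Therefore, coefficientwise,
$$\operatorname{ch}Y_{L,M,N}\ \ge\ (q)_\infty^{-n}\prod_{j=1}^{n-1}(q)_j,\qquad
\operatorname{ch}Y_{L-1,M-1,N-1}\ \le\ (q)_\infty^{3-n}.$$
The ratio of the two bounds tends to infinity as $q\to1^-$. So the characters are different.
\end{proof}

We now prove $\Lead Y_\kappa=\mathcal P$ by induction on $r$. The plane partitions of depth less than $r$ are those with a pit at $(L-1,M-1,N-1)$. They all occur, because $\tau$ is surjective and commutes with $\psi(u)$. By (\ref{upper}) the $\ell$-weights have multiplicity one, so those of $\ker\tau$ have depth $r$. By Lemma \ref{depth} all plane partitions of depth $r$ occur as well.

Hence both inclusions in (\ref{upper}) are equalities. This proves part (1) and the formula in part (3).

\medskip
{\it The extra field.} For $\kappa=1^L2^M3^N$ consider the submodules
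$$E=Y_{1^L}\otimes Y_{2^M}\otimes Y_{3^N},\quad E'=Y_{1^L2^M}\otimes Y_{3^N},\quad E''=Y_{1^L}\otimes Y_{2^M3^N}.$$
We have $E',E''\subset E$ and $E'\cap E''\subset K_\kappa$. Their leading configurations are known from (\ref{lead}) and the two-colour case. Let $\beta$ be the block of boxes with $b_1<L$, $b_2<M$, $b_3<N$, and put
$$\pi=\beta\cup\{(L,j,0):\ 0\le j\le M\},\qquad \chi=\chi_\pi.$$
This configuration belongs to both $\Lead E'$ and $\Lead E''$.

Let $\pi'\in\Lead E$ satisfy $\chi_{\pi'}=\chi$. All boxes of $R$ on the diagonal of the pit belong to $\pi$, and hence to $\pi'$. In particular $(L-1,M-1,N-1)\in\pi'$, and so $\beta\subset\pi'$. The other boxes of $\pi'$ have the form $(L,j,0)+m\one$ with $m\ge0$. If $m>0$ for one of them, then $\pi'$ contains $(L+1,0,0)$ or $(L+1,M,0)$. This is impossible, because $b_1-b_3$ is constant on diagonals and is at most $L$ on $\pi$. Thus $\pi'=\pi$.

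By (\ref{dim}), the spaces $E'_\chi,E''_\chi,E_\chi$ are one and the same line, which therefore lies in $K_\kappa$. The set $\pi$ is compressed, but it is not a plane partition since it omits $(L-1,M,0)$. So this line is not in $Y_\kappa$. Its conformal weight is $|\pi|=LMN+M+1$, and the Theorem is proved.

\medskip
{\bf Example.} For $\kappa=123$ the extra field corresponds to the boxes $(0,0,0)$, $(1,0,0)$, $(1,1,0)$. The missing box $(0,1,0)$ lies in the first layer, and the box which should rest on it lies in the third. Neither screening operator relates these two layers.

\section{Ideals and coset realizations}

\begin{proposition}\label{chain}
The proper ideals of $Y_{L,M,N}$ form a chain, with quotients $Y_{L-j,M-j,N-j}$ for $0\le j\le r$. In particular $Y_{L,M,N}$ is simple if and only if $LMN=0$.
\end{proposition}

\begin{proof}
For $r=0$ use Lemma \ref{depth}. For $r>0$ the same lemma shows that $\ker\tau$ is a minimal non-zero ideal. Any two non-zero ideals meet, since a normally ordered product of non-zero elements of $F_\kappa$ is non-zero. So every non-zero ideal contains $\ker\tau$, and we conclude by induction.
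\end{proof}

Let $\Psi$ be transcendental and $(h_1,h_2,h_3)=(1,-\Psi,\Psi-1)$. Denote by $\mathcal C^\Psi(l,m)$ the coset studied in \cite{CL}. For $l,m\ge1$ it is the commutant of affine $\mathfrak{gl}_m$ in the $W$-algebra of $\mathfrak{sl}_{l+m}$ with Jordan type $(l,1^m)$ and level $\Psi-l-m$. For $m=0$ it is the principal $W$-algebra of $\mathfrak{sl}_l$. Up to a Heisenberg factor and a permutation of the labels, these cosets are the algebras of \cite{GR} with one label zero.

\begin{thm}
Let $L=0$, $M\le N$ and $(M+1)(N+1)>3$. For every order of the letters,
$$K_\kappa\cong\langle B\rangle\otimes\mathcal C^\Psi(N-M,M).$$
\end{thm}

The non-empty words excluded here give the Heisenberg algebra and its product with the Virasoro algebra.

\begin{proof}
We use two known results. Linshaw \cite{L} constructed a vertex algebra $\mathcal W(c,\lambda)$ over $\mathbb C[c,\lambda]$. It is generated by a Virasoro field and a primary field of weight three and norm $c/3$, and it has an automorphism changing the sign of the latter. By \cite{CL}, in our range $\mathcal C^\Psi(N-M,M)$ is its simple quotient at
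\begin{equation}\label{curve}
c=\sigma^{-1}\prod_a(\nu-h_a),\qquad \lambda=\sigma\prod_a(\nu-2h_a)^{-1},\qquad \nu=Mh_2+Nh_3 .
\end{equation}

Since $k\ne0$, we have $K_\kappa=Y_\kappa=\langle B\rangle\otimes V$. The commutant $V$ is simple by Proposition \ref{chain}, and it is generated by
$$\tilde t=T-\frac{B^2}{2k},\qquad \tilde w=W-\frac{B^3}{6k^2}-\frac{B\tilde t}k-\frac{\nu^2}{48}\partial^2B .$$
By part (1) of the Theorem, the components of $V$ of weights $1,2,3$ have dimensions $0,1,2$. In particular $\tilde w\ne0$ and $T_2\tilde w=0$. Formula (\ref{BTW}) shows that $T_1\tilde w$ has no terms quadratic in the $x_i$. Being a multiple of $\tilde t$, it vanishes. So $\tilde w$ is primary. Since $V$ is simple, both its central charge and the norm of $\tilde w$ are non-zero.

The definition of $H$, formula (\ref{HB}) and the relation $[\tilde t_m,\tilde w_0]=2m\tilde w_m$ express all modes of $\tilde t,\tilde w$ through $H$, $T_0$ and the $B_m$. The coefficients lie in $\mathbb C[\nu^{\pm1}]$ and are otherwise independent of $\kappa$. By (Y1) and (Y2), the vacuum expectation value of a product of these operators can be computed from
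$$\psi(u)|0\rangle=(1-\nu/u)|0\rangle.$$
It is therefore a universal Laurent polynomial in $\nu$.

For the words $3^N$ with $N\ge3$, the algebra $V$ is the principal $W$-algebra, by the theorem of Feigin and Frenkel. So for infinitely many $\nu$ the expectation values with an odd number of factors $\tilde w$ vanish. For the same $\nu$ the others, after normalizing $\tilde w$, agree with those of $\mathcal W(c,\lambda)$ at (\ref{curve}). Both sides are rational in $\nu$, so they agree at our value as well. These expectation values determine the simple algebra generated by the two fields.
\end{proof}

\section{The super Weyl groupoid}

Let $\mathfrak W_{L,M,N}$ be the groupoid whose objects are the rearrangements of $1^L2^M3^N$. It is generated by the mutually inverse arrows $\kappa\leftrightarrow s_i\kappa$ with $\kappa_i\ne\kappa_{i+1}$. As in \cite{SV}, the arrows act by partially defined maps: the odd reflection $\theta_i$ is defined only on $\ker S_i$. When $\kappa_i=\kappa_{i+1}$, the condition $S_iv=0$ plays the part of invariance under an ordinary reflection.

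Accordingly, an {\it invariant} of $\mathfrak W_{L,M,N}$ is a family of vectors $v_\kappa\in K_\kappa$, one for each object, such that $\theta_iv_\kappa=v_{s_i\kappa}$ for all generating arrows.

\begin{thm}
For every object $\kappa$, the map $v\mapsto v_\kappa$ is an isomorphism from the vertex algebra of invariants of $\mathfrak W_{L,M,N}$ onto $Y_\kappa$.
\end{thm}

\begin{proof}
The groupoid is connected, so the map is injective, and it suffices to take $\kappa=1^L2^M3^N$. The image contains $B,T,W$ by Proposition \ref{refl}. It lies in $Y_\kappa$ by parts (2) and (3) of the Theorem, since $\Theta\otimes1$ is a composition of odd reflections.
\end{proof}

The relation with \cite{SV} is visible on highest weights. A tensor product of Fock representations with arbitrary parameters $a_i$ has highest weight
$$\prod_i\frac{u-a_i-h_{\kappa_i}}{u-a_i}.$$
This function is symmetric in the parameters of each colour. For two letters of different colours it is also invariant under the shift
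$$(a_i,a_j)=(a,\,a+h_{\kappa_i})\ \longmapsto\ (a+h_{\kappa_j},\,a)$$
between two parallel hyperplanes. With two colours this is the deformed action of the super Weyl groupoid of $\mathfrak{gl}(L,M)$ that appears in \cite{SV0} and \cite[\S9]{SV}.

With three colours there are three kinds of such pairs, and the word $1^L2^M3^N$ has adjacent letters of only two kinds. The additional operator in part (3) of the Theorem supplies the third.

\section{Concluding remarks}

For $LMN\ne0$ we have worked throughout with the free field algebra. Its comparison with the BRST reduction of \cite{GR} is not proved here. The character and the chain of ideals found above give two tests for such a comparison.

We have shown that $K_\kappa\ne Y_\kappa$ for three-colour block words. We expect the same for every word with three colours, and it would be interesting to find the characters of these larger algebras.

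The irrationality of $h_1/h_2$ is used both in rank one and in recovering a diagonal from a content. The rational values require a different argument.

\end{document}
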